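\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\bI}{\mathbf I}
\newcommand{\sM}{\mathscr M}
\newcommand{\sF}{\mathfrak F}
\newcommand{\D}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Principal eigenvalues in open sets of finite measure]{Principal eigenvalues of nonlinear integro-differential operators in open sets of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, simplicity and isolation of the two principal half-eigenvalues of nonlocal Isaacs operators with rough kernels in every open set of finite measure. In bounded open sets we obtain an explicit spectral gap and an anti-maximum principle, again with no condition on the boundary. Besides ellipticity and continuity of the coefficients we assume only a comparison property, which all translation invariant operators have. This assumption cannot be dropped: we construct a linear operator with uniformly continuous kernel, arbitrarily close to the fractional Laplacian, which has an interval of principal eigenvalues in the unit ball.
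\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\Rd$ be a nonempty open set of finite measure. This paper concerns the problem
\begin{equation}\label{P}
\bI u+\mu u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c,
\end{equation}
where $\bI$ is an Isaacs operator of order $2s$. Our aim is to find out which of the usual hypotheses on $\bI$ and $\Omega$ the theory of principal eigenvalues really needs.

For linear second order operators, Berestycki, Nirenberg and Varadhan \cite{BNV} developed this theory in arbitrary bounded domains. For fully nonlinear ones see \cite{A09,QS08}. In the nonlocal case, Biswas \cite{B18} proved existence, simplicity and isolation of two half-eigenvalues, together with maximum and anti-maximum principles. There $\Omega$ is smooth and bounded, and $\bI$ is a supremum of translation invariant operators with homogeneous kernels, so that solutions behave like the $s$-th power of the distance to the boundary. Quaas, Salort and Xia \cite{QSX} obtained existence and simplicity for Isaacs operators with rough kernels in bounded $C^2$ domains. For isolation and the anti-maximum principle in smooth domains see D\'avila, Quaas and Topp \cite{DQT}, and for a recent account see Galise and Kitano \cite{GK}. These works use solutions that are continuous up to the boundary, and in a general open set such eigenfunctions need not exist. Sharp results in arbitrary bounded open sets are known for the fractional Laplacian \cite{Ku98,Kw08}, by linear methods.

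Here we remove all assumptions on the boundary, and we require neither connectedness nor boundedness of $\Omega$. One would also like to allow all continuous $x$-dependent kernels. We show that the theorem is then false, even for linear operators in a ball. To our knowledge, the example is also the first one showing that continuity of a uniformly elliptic nonlocal kernel does not imply uniqueness of viscosity solutions. For uniqueness under stronger continuity assumptions see \cite{MS15}, and \cite{BT09} for the related martingale problem.

The model and the results are described in the remainder of this section. Section~\ref{S2} treats the Dirichlet problem in general open sets, and Section~\ref{S3} contains the proofs of the main theorems.

\subsection{Assumptions on the model}

Fix $d\ge1$, $s\in(0,1)$, $0<\lambda\le\Lambda$ and $\beta\ge0$, with $\beta=0$ if $s<\frac12$. Put
\[
L_ku(x)=\frac12\int_\Rd\bigl(u(x+y)+u(x-y)-2u(x)\bigr)\frac{k(x,y)}{|y|^{d+2s}}\D y,
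\qquad
\bI u=\inf_a\sup_b\,\{L_{k_{ab}}u+q_{ab}\cdot\nabla u\}.
\]
The index sets are arbitrary, and $\inf$ and $\sup$ may also be taken in the other order. We assume the following.
\begin{itemize}
\item[(A)] The kernels are measurable, $\lambda\le k_{ab}(x,y)=k_{ab}(x,-y)\le\Lambda$ and $|q_{ab}(x)|\le\beta$. The functions $k_{ab}(\cdot,y)$ and $q_{ab}$ have a common modulus of continuity.
\end{itemize}
Let $\sM^+u$ and $\sM^-u$ be the supremum and infimum of $L_ku+q\cdot\nabla u$ over all $k=k(y)$ and $q\in\Rd$ obeying these bounds. Inequalities are meant in the viscosity sense of \cite{CS09}, for bounded Borel functions on $\Rd$. A subsolution in an open set $U$ is required to be upper semicontinuous only in $U$, and likewise for supersolutions. Our second assumption is the comparison property.
\begin{itemize}
\item[(C)] If $\bI u\ge f$ and $\bI v\le g$ in an open set $U$, with $f,g\in C(U)$, then $\sM^+(u-v)\ge f-g$ in $U$.
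\end{itemize}
By \cite[Theorem~5.9]{CS09}, (C) holds whenever $\bI$ is translation invariant and $\beta=0$. In particular it holds for the operators of \cite{B18}. For drift terms see \cite{CL12,QSX}. The dual operator $\tilde\bI u=-\bI(-u)$ satisfies (A) and (C) whenever $\bI$ does. Both conditions are in force throughout, except in Theorem~\ref{T5}.

We interpret the exterior condition by Wiener's method \cite{W24}. If $V$ is a bounded open set with smooth boundary and $g\in C(\bar V)$, let $G_Vg\in C(\Rd)$ be the solution of $\bI u=-g$ in $V$, $u=0$ in $V^c$. An \emph{exhaustion} is an increasing sequence of such sets $\Omega_j\Subset\Omega$ whose union is $\Omega$.

\begin{proposition}\label{PW}
Let $g\in C_b(\Omega)$. Then $G_{\Omega_j}g$ converges, locally uniformly in $\Omega$, to a bounded function $Gg$ which does not depend on the exhaustion. We have $\bI(Gg)=-g$ in $\Omega$ and $Gg=0$ in $\Omega^c$. Moreover, $Gg$ tends to $0$ at infinity and at every boundary point where $\Omega^c$ has positive upper density.

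If $u$ is continuous in $\Omega$, $\bI u\ge-g$ in $\Omega$, $u\le0$ in $\Omega^c$, and $\limsup u\le0$ on $\partial\Omega$ and at infinity, then $u\le Gg$. The analogous statement holds for supersolutions.
\end{proposition}

For $f\in C_b(\Omega)$ we call $u\in C_b(\Omega)$, extended by zero, a \emph{solution} of \eqref{P} if
\[
u=G(\mu u-f).
\]
An \emph{eigenfunction} is a nonzero solution with $f=0$. By Proposition~\ref{PW}, every viscosity solution that attains the value zero continuously is a solution in this sense, and in bounded Lipschitz domains the two notions agree. Some relaxation is unavoidable: for $d>2s$ the ground state of the fractional Laplacian in $B_1\setminus\{0\}$ is that of $B_1$.

Let $\sF^+(\mu)$ be the set of bounded $\psi\ge0$ on $\Rd$ that are continuous and positive in $\Omega$ and satisfy $\bI\psi+\mu\psi\le0$ in $\Omega$. Define
\[
\Lambda^+=\Lambda^+(\Omega)=\sup\{\mu:\sF^+(\mu)\ne\emptyset\},
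\]
and let $\Lambda^-$ be the same quantity for $\tilde\bI$. Every statement about $\Lambda^+$ thus has a \emph{dual} statement about $\Lambda^-$. If $\bI$ is convex, then $\tilde\bI\le\bI$ and so $\Lambda^+\le\Lambda^-$. We write $u_\pm=\max(\pm u,0)$ and $\gamma=\frac d{2s}|B_1|^{1+2s/d}$.

\subsection{Statement of the main results}

The first theorem extends \cite[Theorem~1.1]{B18} and \cite[Theorem~1.1]{QSX}, leaving aside the interior $C^{2s+}$ regularity that \cite{B18} obtains from convexity.

\begin{theorem}\label{T1}
Let $\Omega$ be any open set of finite measure. Then $\lambda\gamma|\Omega|^{-2s/d}\le\Lambda^\pm<\infty$, and there are eigenfunctions $\Psi^+$ and $\Psi^-$, with eigenvalues $\Lambda^+$ and $\Lambda^-$, such that $\Psi^-<0<\Psi^+$ in $\Omega$. Every eigenfunction that does not change sign is a positive multiple of $\Psi^+$ or of $\Psi^-$. Moreover, $\Lambda^\pm(\Omega_j)\to\Lambda^\pm(\Omega)$ along every exhaustion.
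\end{theorem}

The next result contains the refined maximum principle and the strong form of simplicity.

\begin{theorem}\label{T2}
The following statements and their duals hold.
\begin{itemize}
\item[(a)] Let $0\le\mu\le\Lambda^+$, and let $u\in C_b(\Omega)$ satisfy $u\le G(\mu u)$ in $\Omega$. Then either $u\le0$, or $\mu=\Lambda^+$ and $u=t\Psi^+$ for some $t>0$.
\item[(b)] Every $\psi\in\sF^+(\Lambda^+)$ is a multiple of $\Psi^+$ in $\Omega$ and almost everywhere in $\Rd$.
\end{itemize}
\end{theorem}

By Proposition~\ref{PW}, part (a) applies to ordinary subsolutions of $\bI u+\mu u\ge0$. The principal eigenvalues are also isolated, with an explicit gap in bounded sets.

\begin{theorem}\label{T3}
There is $\eps_0>0$ such that the eigenvalue $\mu$ of any sign-changing eigenfunction satisfies $\mu\ge\max(\Lambda^+,\Lambda^-)+\eps_0$. If $\Omega$ is bounded, then
\begin{equation}\label{gap}
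\sqrt{(\mu-\Lambda^+)(\mu-\Lambda^-)}\;\ge\;\frac{\lambda}{(\diam\Omega)^{d+2s}}\Bigl(\frac{\lambda\gamma}{\mu}\Bigr)^{d/2s}.
\end{equation}
\end{theorem}

\begin{remark}
For the fractional Laplacian, \eqref{gap} is, up to the constant, the estimate of Kwa\'snicki \cite{Kw08}. The power of the diameter is optimal. Indeed, let $\Omega$ consist of two unit balls at a large distance $R$. Changing the sign of the ground state on one ball gives a function orthogonal to it, and raises the Rayleigh quotient by $O(R^{-d-2s})$.
\end{remark}

The anti-maximum principle holds in all bounded open sets, uniformly with respect to their shape. For the Laplacian it already fails in a square \cite{Bi95}.

\begin{theorem}\label{T4}
Let $\Omega$ be bounded and $f\in C_b(\Omega)$. Suppose that $f\le0$ in $\Omega$, and that $f\le-f_0<0$ in a ball of radius $\rho$ contained in $\Omega$. There is $c>0$, depending only on $d,s,\lambda,\Lambda,\beta,\rho$ and $\diam\Omega$, such that for
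\[
\Lambda^-<\mu<\Lambda^-+c\,f_0/\norm f_\infty
\]
every solution of \eqref{P} is either negative in $\Omega$ or positive in $\Omega$. If $\Lambda^+\le\Lambda^-$, in particular if $\bI$ is convex, it is negative.

If instead $\Omega$ is unbounded and $f\equiv-1$, then \eqref{P} has no negative solution for any $\mu\ge0$.
\end{theorem}

Finally, (C) cannot be omitted from Theorems~\ref{T1}--\ref{T3}.

\begin{theorem}\label{T5}
Let $d\ge1$, $s\in(0,1)$ and $\eps\in(0,1)$. There is a uniformly continuous kernel $k:\Rd\times\Rd\to[1-\eps,1+\eps]$, even in $y$, with $k(x,0)=1$, which has the following properties.
\begin{itemize}
\item[(a)] For every $\mu$ in a nonempty open interval there is $u\in C(\Rd)$, positive in $B_1$ and zero in $B_1^c$, with $L_ku+\mu u=0$ in $B_1$.
\item[(b)] The problem $L_ku=-1$ in $B_1$, $u=0$ in $B_1^c$, has a continuum of viscosity solutions in $C(\Rd)$.
\end{itemize}
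\end{theorem}

\subsection{Motivation for our method}

Without boundary regularity there is no Hopf lemma. We use instead the fact that the equation at a maximum point controls a weighted integral of the solution over the whole space. This idea goes back to Silvestre \cite{S06}. Ros-Oton and Serra \cite{RS19} used it for the boundary Harnack principle in arbitrary open sets, and it gives the maximum principle in sets of small measure in \cite{GK}.

The new difficulty is that the approximations $G_{\Omega_j}g$ do not converge uniformly, nor monotonically when $g$ changes sign. For the fractional $p$-Laplacian, Wiener's theorem is proved by variational tools \cite{LL17}, which are not available here. We show instead that every limit of the approximations has a Lebesgue value at every point. Hence its positive and negative parts cannot both persist at the same boundary point.

For Theorem~\ref{T5} we place rapidly oscillating coefficients at successively smaller jump lengths. Jiang and Xu \cite{JX} recently used this device to disprove the nonlocal ABP estimate. We add a feedback between the scales, modelled on the majority rule of Bramson and Kalikow for $g$-measures \cite{BK93}. It lets the amplitudes tend to zero, so that the kernel is continuous, while the choice of a sign at infinitely small scales remains visible. For second order equations, nonuniqueness occurs with discontinuous coefficients \cite{N97}.

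\section{Preliminaries}\label{S2}

We use two immediate consequences of the definition of viscosity solutions. Let $K\ge0$.
\begin{itemize}
\item[(V1)] If $\max(z,\ell)$ is continuous in $U$ and $\sM^+z\ge-K$ in $U\cap\{z>\ell\}$, then $\sM^+\max(z,\ell)\ge-K$ in $U$.
\item[(V2)] Adding to $z$ a function $h$ that vanishes in $B_{2r}(x)$ lowers a bound $\sM^+z\ge-K$ in $B_r(x)$ by at most $C\int|h(y)||y-x|^{-d-2s}\D y$.
\end{itemize}
Taking $u=v$ in (C), we also see that $\bI u\ge f$ and $\bI u\le g$ together imply $f\le g$.

\begin{lemma}\label{Ltouch}
Let $\sM^+z\ge-h$ near $x$, with $h$ continuous, and let $\phi\in C^2_b(\Rd)$. If $z-\phi$ attains its maximum $m$ over $\Rd$ at $x$, then
\[
\lambda\int_\Rd\frac{m-z(y)+\phi(y)}{|y-x|^{d+2s}}\D y\le h(x)+\sM^+\phi(x).
\]
\end{lemma}

\begin{proof}
The test function equal to $\phi+m$ in $B_r(x)$ and to $z$ elsewhere is $\phi+m-\varrho_r$, where $\varrho_r=(m+\phi-z)1_{B_r(x)^c}\ge0$. Hence $-h(x)\le\sM^+\phi(x)-\lambda\int\varrho_r(y)|y-x|^{-d-2s}\D y$. Let $r\to0$.
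\end{proof}

This gives the strong maximum principle: if $u\ge0$ in $\Rd$ and $\bI u\le0$ in $U$, then $u>0$ in $U$ or $u=0$ a.e. Next, if $0\le h\le1$ and $0<\norm h_1<\infty$, then
\begin{equation}\label{bath}
\int_\Rd\frac{1-h(y)}{|y-x|^{d+2s}}\D y\ge\gamma\norm h_1^{-2s/d},
\end{equation}
because, for given $\norm h_1$, the integral is smallest when $h$ is the indicator of a ball centred at $x$. Let $V$ be bounded and open, and let $z$ be upper semicontinuous on $\bar V$. Lemma~\ref{Ltouch} and \eqref{bath} show that, for $K\ge0$,
\begin{equation}\label{MP}
\sM^+z\ge-K\text{ in }V,\quad z\le0\text{ in }V^c\qquad\Longrightarrow\qquad z\le K|V|^{2s/d}/(\lambda\gamma).
\end{equation}

Together with (C), this is the comparison principle for $\bI$. Perron's method and the exterior ball barrier therefore give the following standard fact: if $V$ is bounded and smooth and $g\in C(\bar V)$, there is a unique $u=G_Vg\in C(\Rd)$ with $\bI u=-g$ in $V$ and $u=0$ in $V^c$. See \cite[Theorem~2.11]{CL12} and \cite[Section~5]{M17}; connectedness of $V$ plays no role. The map $G_V$ is order preserving and positively homogeneous. By \eqref{MP} it is Lipschitz in the supremum norm, with constant $|V|^{2s/d}/(\lambda\gamma)$.

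The next lemma is the weak Harnack inequality in the form used in \cite{RS19}.

\begin{lemma}\label{LH}
Let $r\le1$ and $K\ge0$. Suppose that $z\le M$ in $\Rd$ and $\sM^+z\ge-K$ in $B_r(x)$. Then, with $C=C(d,s,\lambda,\Lambda,\beta)$,
\[
r^{2s}\int_\Rd\frac{M-z(y)}{(r+|y-x|)^{d+2s}}\D y\le C\bigl(M-z(x)+Kr^{2s}\bigr).
\]
\end{lemma}

\begin{proof}
Take a smooth $0\le\zeta\le1$ supported in $B_{r/2}(x)$, with $\zeta(x)=1$ and $\sM^+(-\zeta)\le Cr^{-2s}$. For $t>M-z(x)$, the function $z+t\zeta$ attains its maximum $m>M$ at some $x'\in B_{r/2}(x)$. We have $m-z-t\zeta\ge(M-z-t)_+$ and $|y-x'|\le r+|y-x|$. So Lemma~\ref{Ltouch} gives
\[
\lambda\int\frac{(M-z(y)-t)_+}{(r+|y-x|)^{d+2s}}\D y\le K+Ctr^{-2s}.
\]
Since $\int(r+|y|)^{-d-2s}\D y=Cr^{-2s}$, the claim follows on letting $t\downarrow M-z(x)$.
\end{proof}

We say that $z$ has \emph{Lebesgue value} $\ell$ at $x$ if $r^{-d}\int_{B_r(x)}|z-\ell|\to0$ as $r\to0$.

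\begin{lemma}\label{LL}
Let $z_j$ be uniformly bounded, with $\sM^+z_j\ge-K$ in $U$, and let $z_j\to z$ weakly-$*$ in $L^\infty(\Rd)$. Then at every $x\in U$ the function $z$ has the Lebesgue value
\[
\bar z(x)=\limsup_{j\to\infty,\ y\to x}z_j(y).
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ and $M=\bar z(x)+\eps$. Choose $R\le1$ so that $z_j\le M$ in $B_{2R}(x)\subset U$ for all large $j$. By (V2), $\sM^+\min(z_j,M)\ge-K'$ in $B_R(x)$, with $K'\ge0$ independent of $j$. Along a subsequence there are points $x_j\to x$ with $z_j(x_j)\to\bar z(x)$. For $r<R/2$, apply Lemma~\ref{LH} in $B_r(x_j)$ and let $j\to\infty$. This gives
\[
r^{-d}\int_{B_r(x)}(M-z)\le C(\eps+K'r^{2s}).
\]
The integrand is nonnegative a.e. Let $r\to0$ and then $\eps\to0$.
\end{proof}

If both $z_j$ and $-z_j$ satisfy the hypotheses, their upper and lower relaxed limits coincide. Hence $z_j$ then converges locally uniformly in $U$.

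\begin{lemma}\label{Lcomp}
Let $V$ be bounded and smooth. Suppose that $u_j\in C(\Rd)$ vanish in $V^c$ and $\sM^+(\pm u_j)\ge-K$ in $V$. Then a subsequence converges uniformly. In particular, $G_V$ is compact.
\end{lemma}

\begin{proof}
The sequence is bounded by \eqref{MP}, so we may assume that $(u_j)_\pm$ converge weakly-$*$. Then $u_j$ converges locally uniformly in $V$. By (V1), $\sM^+(u_j)_\pm\ge-K$ in $\Rd$. The weak limits vanish on $V^c$, which has positive density at each $x\in\partial V$. So Lemma~\ref{LL} shows that $u_j(y)\to0$ as $j\to\infty$ and $y\to x$.
\end{proof}

We now turn to exhaustions. The following observation will be used twice. Let $u_j\in C(\Rd)$ vanish outside $\Omega_j$, let $v$ be continuous in $\Omega$, and let $\sM^+(u_j-v)\ge-K$ in $\Omega_j$, with $K\ge0$. Then, for a ball $B$ and $\ell\in\RR$,
\begin{equation}\label{obs}
\inf_Bv>-\ell\quad\Longrightarrow\quad\sM^+\max(u_j-v,\ell)\ge-K\ \text{ in }B.
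\end{equation}
Indeed, $\max(u_j-v,\ell)$ equals $\ell$ near every point of $B\setminus\Omega_j$. It is therefore continuous in $B$, and (V1) applies.

\begin{lemma}\label{Lexh}
Let $g_j\in C(\bar\Omega_j)$ be uniformly bounded and let $u_j=G_{\Omega_j}g_j$. Then $u_j$ is uniformly bounded, and a subsequence converges locally uniformly in $\Omega$. Suppose that $u_j\to u$ and $g_j\to g$ locally uniformly in $\Omega$, and put $u=0$ in $\Omega^c$. Then $\bI u=-g$ in $\Omega$, and the following hold.
\begin{itemize}
\item[(a)] At every $x\in\Rd$, $u$ has a Lebesgue value $\tilde u(x)$, and
\[
\limsup_{j\to\infty,\ y\to x}(u_j)_\pm(y)=\limsup_{y\to x}u_\pm(y)=\tilde u(x)_\pm.
\]
\item[(b)] $\sup_j|u_j(x)|\to0$ as $|x|\to\infty$.
\item[(c)] $\limsup_{j\to\infty}\sup_\Rd\bigl((u_j)_+-u_+\bigr)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{MP}, compactness from the comment after Lemma~\ref{LL}, and the equation from the stability of viscosity solutions. Note that $u_j\to u$ at every point of $\Rd$. With $K=\sup_j\norm{g_j}_\infty$, (V1) gives $\sM^+(u_j)_\pm\ge-K$ in $\Rd$.

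(a) By Lemma~\ref{LL}, the upper relaxed limit of $(u_j)_\pm$ at $x$ is the Lebesgue value of $u_\pm$. The number $\limsup_{y\to x}u_\pm(y)$ is at least the latter and at most the former, so all three agree. Since $u_+u_-=0$, at least one of the two Lebesgue values is zero.

(b) If $|x_n|\to\infty$, then $(u_{j_n})_\pm(\cdot+x_n)\to0$ weakly-$*$ for any indices $j_n$, because $|\Omega|<\infty$. Lemma~\ref{LL} gives $u_{j_n}(x_n)\to0$.

(c) By (b), it is enough to show that the upper relaxed limit of $(u_j)_+-u_+$ is nonpositive at each $x$. If $\tilde u(x)\le0$, this follows from (a). If $\tilde u(x)>0$ and $\eps>0$, then (a) gives $u\ge-\eps/2$ in a ball $B$ centred at $x$. By (C) and \eqref{obs}, $z_j=\max(u_j-u,\eps)$ satisfies $\sM^+z_j\ge-2K$ in $B$. As $z_j\to\eps$ pointwise, Lemma~\ref{LL} gives $\bar z(x)=\eps$. Finally, $(u_j)_+-u_+\le z_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PW}]
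A subsequence of an exhaustion is an exhaustion. To prove convergence it therefore suffices to show that any two limits $u=\lim G_{\Omega_j}g$ and $v=\lim G_{\Omega_j'}g$ coincide. Write $u_j=G_{\Omega_j}g$, and suppose that $m=\sup(u-v)>0$. By Lemma~\ref{Lexh}(b), some maximizing sequence converges to a point $x$.

Put $P=\tilde u(x)_+$ and $Q=\tilde v(x)_-$. If both are positive, then $P+Q$ is the Lebesgue value of $u-v$ at $x$, so $P+Q\le m$. Hence $\min(P,Q)<m$ in all cases. Replacing $(\bI,g,u,v)$ by $(\tilde\bI,-g,-v,-u)$ if necessary, we may assume that $Q<m$.

Fix $\ell\in(Q,m)$. By Lemma~\ref{Lexh}(a), $\inf_Bv>-\ell$ for some ball $B$ centred at $x$. By (C) and \eqref{obs}, $z_j=\max(u_j-v,\ell)$ satisfies $\sM^+z_j\ge0$ in $B$. Moreover, $z_j\to z=\max(u-v,\ell)\le m$ pointwise. Lemma~\ref{LL} gives $\bar z\le m$ in $B$, and $\bar z(x)=m$ by the choice of $x$.

Fix $r\le1$ with $\bar B_{4r}(x)\subset B$, and let $\eps>0$. For large $j$ we have $z_j\le m+\eps$ in $B_{4r}(x)$. By (V2) and dominated convergence,
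\[
\sM^+\min(z_j,m+\eps)\ge-o(1)\quad\text{in }B_{2r}(x).
\]
Along a subsequence, choose $x_j\to x$ with $z_j(x_j)\to m$. Lemma~\ref{LH} in $B_r(x_j)$ gives, in the limit,
\[
\int_\Rd\frac{m+\eps-z(y)}{(r+|y-x|)^{d+2s}}\D y\le Cr^{-2s}\eps.
\]
Letting $\eps\to0$ we get $z=m$ a.e. This is false, since $z=\ell$ in $\Omega^c$. Thus $u\le v$, and $u=v$ by symmetry.

The behaviour of $Gg$ at infinity and at boundary points of positive upper density follows from Lemma~\ref{Lexh}(a),(b). Finally, let $u$ be a subsolution as in the last statement, and let $\eps>0$. For large $j$ we have $u\le\eps$ outside $\Omega_j$, so $u\le G_{\Omega_j}g+\eps$ by comparison. Let $j\to\infty$ and $\eps\to0$. Supersolutions are treated by duality.
\end{proof}

\section{Proofs of main results}\label{S3}

\subsection{A sweeping lemma}

We first show that Lemma~\ref{Ltouch} survives for $Gg$, even when the supremum is approached only at irregular boundary points.

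\begin{lemma}\label{LS}
Let $u=Gg$. Let $v\ge0$ be bounded on $\Rd$ and continuous in $\Omega$, with $m=\sup(u-v)>0$. Suppose that $\bI v\le H-g$ in $\{u>v\}$, where $H$ is a constant. Then for some $x\in\bar\Omega$,
\[
\lambda\int_\Rd\frac{m-u(y)+v(y)}{|y-x|^{d+2s}}\D y\le H.
\]
\end{lemma}

\begin{proof}
Let $u_j=G_{\Omega_j}g$ and $m_j=\sup(u_j-v)$. Then $\liminf m_j\ge m$. Since $u_j-v\le0$ outside $\Omega_j$, for large $j$ the supremum is attained at some $x_j\in\Omega_j$, and $u_j(x_j)\ge m/2$. By Lemma~\ref{Lexh}(b) we may assume that $x_j\to x$. By Lemma~\ref{Lexh}(c),
\[
m_j\le(u-v)(x_j)+o(1).
\]
Hence $m_j\to m$, and $x_j$ lies in the open set $\{u>v\}$ for large $j$. By (C), $\sM^+(u_j-v)\ge-H$ near $x_j$. Apply Lemma~\ref{Ltouch} at $x_j$, and then Fatou's lemma.
\end{proof}

Taking $v=0$ and $H=0$, we see that there are no eigenvalues $\mu\le0$. Now let $\mu>0$ and $u=G(\mu u+F)$, where $F\le F_1$ for a constant $F_1\ge0$, and suppose that $M=\sup u>0$. Lemma~\ref{LS} with $v=0$, together with \eqref{bath}, gives
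\begin{equation}\label{Emax}
\lambda\gamma M\Bigl(\frac M{\norm{u_+}_1}\Bigr)^{2s/d}+\lambda\int\frac{u_-(y)}{|y-x|^{d+2s}}\D y\le\mu M+F_1
\end{equation}
for some $x\in\bar\Omega$. In particular, with $A=(\mu/\lambda\gamma)^{d/2s}$,
\begin{equation}\label{EA}
\norm{u_+}_\infty\le A\norm{u_+}_1\quad\text{and}\quad|\{u>0\}|\ge A^{-1}\qquad\text{if }F\le0.
\end{equation}

Put $\omega(y)=(1+|y|)^{-d-2s}$ and, for bounded $\Omega$, $\kappa=\lambda(\diam\Omega)^{-d-2s}$.

\begin{lemma}\label{Lsweep}
Let $\nu,H\ge0$ be constants and $\psi\in\sF^+(\nu)$. Let $u=Gg$ satisfy $\sup u>0$ and $g\le\nu u+H$ in $\{u>0\}$. Put $m(t)=\sup(u-t\psi)_+$ for $t\ge0$.
\begin{itemize}
\item[(i)] If $m(t)>0$ and $m(t)\ge H$, then $\int(t\psi-u)_+\,\omega\le Cm(t)$, with $C=C(d,s,\lambda,\nu,\Omega)$.
\item[(ii)] If $H=0$, then $u=t\psi$ a.e.\ in $\Rd$ for some $t>0$.
\item[(iii)] If $\Omega$ is bounded, there is $t>0$ with $u\le t\psi$ and $\kappa\norm{t\psi-u}_{L^1(\Omega)}\le H$.
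\end{itemize}
\end{lemma}

\begin{proof}
The function $m$ is continuous and nonincreasing, and $m(0)>0$. Suppose that $m(t)>0$. In $\{u>t\psi\}$ we have
\[
\bI(t\psi)\le-\nu t\psi\le-\nu u+\nu m(t)\le H+\nu m(t)-g.
\]
By Lemma~\ref{LS}, there is $x_t\in\bar\Omega$ such that
\begin{equation}\label{Esweep}
\lambda\int_\Rd\frac{m(t)+t\psi(y)-u(y)}{|y-x_t|^{d+2s}}\D y\le H+\nu m(t).
\end{equation}
The numerator is at least $(t\psi-u)_+$ everywhere, and at least $m(t)$ in $\Omega^c$.

If $m(t)\ge H$, it follows that $\lambda\int_{\Omega^c}|y-x_t|^{-d-2s}\D y\le1+\nu$. Since $|\Omega\cap B_1(x)|\to0$ as $|x|\to\infty$, this confines $x_t$ to a ball depending only on $d,s,\lambda,\nu,\Omega$. Now (i) follows from \eqref{Esweep}.

Let $H=0$. The integral in (i) tends to infinity with $t$, while $m(t)\le m(0)$. So $m$ has a first zero $t_0>0$, and $u\le t_0\psi$. Letting $t\uparrow t_0$ in (i) proves (ii).

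If $\Omega$ is bounded, \eqref{Esweep} gives $\kappa\int_\Omega(t\psi-u)_+\le H+\nu m(t)$ whenever $m(t)>0$. The same argument then proves (iii).
\end{proof}

\begin{remark}
Let $\Omega$ be bounded. Once $\Psi^+$ is constructed, part (iii) with $u=G1$, $\nu=0$ and $H=1$ gives $G1\le C\Psi^+$. Conversely, $\Psi^+\le\Lambda^+\norm{\Psi^+}_\infty G1$. This comparison replaces the boundary estimate of \cite{B18}.
\end{remark}

\subsection{Proofs of Theorems~\ref{T1}--\ref{T4}}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
By duality it is enough to consider $\Lambda^+$.

\textbf{Step 1.} Let $B\subset\Omega$ be a ball of radius $\rho$, and let $\zeta\in C_c^\infty(B)$ be nonnegative and nonzero. The function $\sM^-\zeta$ is continuous, and it is positive wherever $\zeta=0$. Hence $\sM^-\zeta\ge-\Theta\zeta$ on $\bar B$ for some $\Theta=\Theta(d,s,\lambda,\Lambda,\beta,\rho)$. If $\psi\in\sF^+(\mu)$, a positive multiple of $\zeta$ touches $\psi$ from below at a point where $\zeta>0$. The viscosity inequality there gives $\mu\le\Theta$. Thus $\Lambda^+\le\Theta$.

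\textbf{Step 2.} Fix an exhaustion and write $G_j=G_{\Omega_j}$. The map
\[
u\mapsto G_j(u+1/j)\big/\norm{G_j(u+1/j)}_\infty
\]
sends $\{u\in C(\bar\Omega_j):0\le u\le1\}$ into itself. It is continuous, and it is compact by Lemma~\ref{Lcomp}, since the denominator is at least $\norm{G_j1}_\infty/j>0$. Schauder's theorem gives $\mu_j>0$ and $u_j\ge0$ with
\[
u_j=G_j\bigl(\mu_j(u_j+1/j)\bigr),\qquad\norm{u_j}_\infty=1.
\]
By the strong maximum principle $u_j>0$ in $\Omega_j$. Step~1, applied in $\Omega_j$, shows that $\mu_j$ is bounded.

By Lemma~\ref{Lexh}, along a subsequence $\mu_j\to\mu_0\ge0$ and $u_j\to\Psi\ge0$, where $\bI\Psi+\mu_0\Psi=0$ in $\Omega$. Lemma~\ref{Lexh}(c) gives $u_j\le\Psi+o(1)$ uniformly. Hence $\sup\Psi=1$, and so $\Psi>0$ in $\Omega$. The uniform Lipschitz bound for $G_j$ also gives $u_j\le G_j(\mu_0\Psi)+o(1)$, whence $\Psi\le G(\mu_0\Psi)$. The reverse inequality follows from Proposition~\ref{PW}, because $\Psi$ is a nonnegative supersolution. So $\Psi$ is an eigenfunction and $\mu_0>0$. By \eqref{EA}, $\mu_0\ge\lambda\gamma|\Omega|^{-2s/d}$.

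\textbf{Step 3.} Since $\Psi\in\sF^+(\mu_0)$, we have $\mu_0\le\Lambda^+$. Let $\mu\ge\mu_0$ and $\psi\in\sF^+(\mu)\subset\sF^+(\mu_0)$. Lemma~\ref{Lsweep}(ii) gives $\Psi=t\psi$ a.e., and hence everywhere in $\Omega$. Thus $\bI\Psi\le-\mu\Psi$, which forces $\mu=\mu_0$. This proves that $\mu_0=\Lambda^+$, and it also proves Theorem~\ref{T2}(b). Put $\Psi^+=\Psi$.

\textbf{Step 4.} Let $u$ be as in Theorem~\ref{T2}(a) and positive somewhere, and put $w=G(\mu u)\ge u$. In $\{w>0\}$ we have $\mu u\le\Lambda^+w$. So Lemma~\ref{Lsweep}(ii) gives $w=t\Psi^+$ with $t>0$. Comparing the two equations for $w$, we get $\Lambda^+w=\mu u\le\mu w$. Hence $\mu=\Lambda^+$ and $u=w$, which proves Theorem~\ref{T2}(a).

A nonnegative eigenfunction has eigenvalue $\mu>0$ and is positive in $\Omega$. It thus belongs to $\sF^+(\mu)$, so $\mu\le\Lambda^+$, and Theorem~\ref{T2}(a) shows that it is a multiple of $\Psi^+$.

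Finally, the normalized principal eigenpairs of $\Omega_j$ are continuous on $\Rd$, by Proposition~\ref{PW}. They can therefore replace $(\mu_j,u_j)$ in Step~2. By Step~3, every limit point of $\Lambda^+(\Omega_j)$ equals $\Lambda^+(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $u=G(\mu u)$ change sign. By Theorem~\ref{T2}(a) and its dual, $\mu>\max(\Lambda^+,\Lambda^-)$. Normalize $\sup u=\sup\Psi^+=1$, and suppose that $H=\mu-\Lambda^+\le\frac12$.

We use Lemma~\ref{Lsweep} with $\psi=\Psi^+$ and $\nu=\Lambda^+$. By (i), $m(t)<H$ for large $t$. Since $m(0)=1$, there is $t$ with $m(t)=H$, and $t\ge\frac12$ because $m(t)\ge1-t$. Now (i) gives
\[
\tfrac12\int_{\{u<0\}}\Psi^+\omega\le CH.
\]
By the dual of \eqref{EA}, $|\{u<0\}|$ is bounded below independently of $u$. Since $\Psi^+\omega>0$ in $\Omega$ and $|\Omega|<\infty$, the integral is bounded below as well. Hence $\mu-\Lambda^+\ge\eps_0$ for some $\eps_0>0$, and dually for $\Lambda^-$.

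Now let $\Omega$ be bounded. Apply Lemma~\ref{Lsweep}(iii) with $H=(\mu-\Lambda^+)\norm{u_+}_\infty$. Since $u_-\le t\Psi^+-u$, this and \eqref{EA} give the first of the inequalities
\[
\kappa\norm{u_-}_1\le(\mu-\Lambda^+)A\norm{u_+}_1,\qquad\kappa\norm{u_+}_1\le(\mu-\Lambda^-)A\norm{u_-}_1.
\]
The second is its dual. Multiplying them yields \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $\Omega$ be bounded. By homogeneity we may assume that $\norm f_\infty=1$. Put $F=-f$ and $\eps=\mu-\Lambda^-\in(0,1)$, so that $u=G(\mu u+F)$. Constants below depend only on the quantities listed in the theorem. By Step~1 above, $\mu\le C$ and $A\le C$.

If $u\ge0$, then $u\ne0$ because $f\neq0$. Hence $u>0$ in $\Omega$, $u\in\sF^+(\mu)$ and $\mu\le\Lambda^+$, which is impossible if $\Lambda^+\le\Lambda^-$. It remains to show that $\eps\ge cf_0$ whenever $u_-\ne0$ and $u\ge0$ at some point of $\Omega$.

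Apply the duals of Lemma~\ref{Lsweep}(iii) and of \eqref{EA} to $-u$, with $H=\eps\norm{u_-}_\infty$. We obtain $t>0$ such that $z=u-t\Psi^-\ge0$ and
\begin{equation}\label{Ez}
\norm{u_+}_1\le\norm z_1\le\kappa^{-1}\eps\norm{u_-}_\infty,\qquad\norm{u_-}_\infty\le A\norm{u_-}_1.
\end{equation}
We claim that
\begin{equation}\label{Eneg}
\kappa\norm{u_-}_1\le1+\mu A\norm{u_+}_1.
\end{equation}
If $\sup u=0$, the supremum is attained in $\Omega$, and \eqref{Eneg} follows from Lemma~\ref{Ltouch}. If $M=\sup u>0$, use \eqref{Emax} with $F_1=1$. When $M\ge A\norm{u_+}_1$, its first term is at least $\mu M$. Otherwise $\mu M\le\mu A\norm{u_+}_1$. In both cases \eqref{Eneg} follows.

For $\eps\le c$, \eqref{Ez} and \eqref{Eneg} give $\norm{u_-}_\infty\le C$ and $\norm z_1\le C\eps$. Let $B$ be the ball in which $F\ge f_0$. By (C), if $\eps\le cf_0$ with $c$ small, then
\[
\sM^+(-z)\ge\Lambda^-z+\eps u+F\ge f_0-C\eps\ge f_0/2\quad\text{in }B.
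\]
Fix a nonzero $0\le\zeta\in C_c^\infty(B)$, depending only on $\rho$ and the structural constants up to translation, with $\sM^+(-\zeta)\le\frac14$. By Lemma~\ref{Ltouch}, $f_0\zeta-z$ cannot have a positive maximum. Thus $f_0\norm\zeta_1\le\norm z_1\le C\eps$, as required.

Now let $\Omega$ be unbounded, $f\equiv-1$ and $\mu\ge0$, and suppose that $w=-u>0$ in $\Omega$. Then $w$ is the solution of Proposition~\ref{PW} for $\tilde\bI$, with $g=\mu w-1$. Take a smooth $0\le\zeta\le1$ with compact support and $\zeta=1$ in $B_1$, and put $v=\norm w_\infty\zeta(\cdot/R)$. For large $R$ we have $\sM^+v\le\frac12$, and $\mu w\le\frac12$ outside $B_R$. Hence $\tilde\bI v\le-g$ in $\{w>v\}$, and this set is nonempty because $\Omega$ is unbounded. Lemma~\ref{LS} with $H=0$ shows that $w-v$ equals a positive constant a.e. This is false in $\Omega^c$.
\end{proof}

\subsection{Proof of Theorem~\ref{T5}}

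Here $\Omega=B_1$, $\lambda=1-\eps$, $\Lambda=1+\eps$ and $\beta=0$. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. Call a kernel \emph{tame} if it belongs to $C_b^\infty(\RR^{2d})$, is even in $y$, takes values in $[1-\eps,1+\eps]$, and equals $1$ for $|y|\le\rho$, for some $\rho>0$.

If $k$ is tame, then $L_k$ satisfies (C). Indeed, fix $x_0$. The kernels $k(x,y)$ and $k(x_0,y)$ agree for $|y|\le\rho$. So $L_ku\ge f$ implies $L_{k(x_0,\cdot)}u\ge f-C|x-x_0|$, and similarly for supersolutions. The translation invariant case of (C) gives $\sM^+(u-v)\ge f-g-2C|x-x_0|$, and $x_0$ is arbitrary.

For tame $k$, let $\mu_k$ be the principal eigenvalue, $\Psi_k$ the positive eigenfunction with maximum $1$, and $\tau_k=G_{B_1}1$. Put
\[
\Phi(k)=\bigl(\mu_k,\tau_k(0)\bigr)\in\RR^2.
\]
Write $k_n\rightsquigarrow k$ if for every $\phi\in C_b^\infty(\Rd)$ there are $\phi_n\in C_b^\infty(\Rd)$ such that $\phi_n\to\phi$ and $L_{k_n}\phi_n\to L_k\phi$ uniformly. Uniform convergence of the kernels implies this, with $\phi_n=\phi$. The next two lemmas are an instance of Evans' perturbed test function method \cite{E89}.

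\begin{lemma}\label{Lstab}
Let $k_n$ be tame, let $L_k$ satisfy \textup{(A)}, and suppose that $k_n\rightsquigarrow k$. Along a subsequence, $\mu_{k_n}\to\mu$, and $\Psi_{k_n}\to\Psi$ and $\tau_{k_n}\to\tau$ uniformly, where
\[
\Psi>0,\qquad L_k\Psi+\mu\Psi=0,\qquad L_k\tau=-1\qquad\text{in }B_1.
\]
If $k$ is tame, then $\Phi(k_n)\to\Phi(k)$.
\end{lemma}

\begin{proof}
The eigenvalues are bounded by $\Theta$, so Lemma~\ref{Lcomp} gives a convergent subsequence. It suffices to check that if $L_{k_n}u_n=-g_n$ in $B_1$, and $u_n\to u$, $g_n\to g$ uniformly, then $L_ku=-g$.

Since $u$ is continuous and compactly supported, it is enough to test with $\phi\in C_b^\infty$ such that $u-\phi$ has a global maximum at $x\in B_1$, and a smaller supremum outside each neighbourhood of $x$. (Given a local test function, glue a slightly larger quadratic polynomial to a smooth upper approximation of $u$; cf.\ \cite{BI08}.) Then $u_n-\phi_n$ has a global maximum at points $x_n\to x$. So $L_{k_n}\phi_n(x_n)\ge-g_n(x_n)$, and in the limit $L_k\phi(x)\ge-g(x)$. The supersolution inequality is proved in the same way.

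Positivity of $\Psi$ follows from the strong maximum principle. If $k$ is tame, Theorem~\ref{T1} and comparison identify the limits.
\end{proof}

For $|\theta|<1$ define a function and a probability measure on the circle by
\[
a_\theta(\xi)=\frac1{1+\theta\cos\xi},\qquad\mathrm d\pi_\theta(\xi)=(1+\theta\cos\xi)\frac{\mathrm d\xi}{2\pi}.
\]
For small $r>0$, let $0\le\zeta_r\le1$ be smooth and radial, equal to $1$ for $r^2\le|y|\le\sqrt r$, and supported in $r^2/2\le|y|\le2\sqrt r$.

\begin{lemma}\label{Lhom}
Let $K(x,\xi,y)\in C_b^\infty(\Rd\times\RR\times\Rd)$ be $2\pi$-periodic in $\xi$, even in $y$, and equal to $1$ for $|y|\le\rho$. Then, as $r\to0$,
\[
k_r(x,y):=K(x,x_1/r,y)+\bigl(a_\theta(x_1/r)-1\bigr)\zeta_r(y)\ \rightsquigarrow\ \bar k(x,y):=\int K(x,\xi,y)\D\pi_\theta(\xi).
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_b^\infty$. Put $F(x,\xi)=L_{K(\cdot,\xi,\cdot)}\phi(x)$ and $\bar F(x)=\int F(x,\xi)\D\pi_\theta(\xi)=L_{\bar k}\phi(x)$. The operator
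\[
\mathcal Aw(\xi)=\frac12\int_\Rd\frac{w(\xi+z_1)+w(\xi-z_1)-2w(\xi)}{|z|^{d+2s}}\D z
\]
multiplies $e^{in\xi}$ by $-c|n|^{2s}$, with $c>0$. The function $(\bar F-F)/a_\theta$ belongs to $C_b^\infty$ and has mean zero in $\xi$. By Fourier series there is $w(x,\xi)\in C_b^\infty$, periodic in $\xi$, with
\[
a_\theta\,\mathcal A_\xi w=\bar F-F.
\]

Put $w_r(x)=r^{2s}w(x,x_1/r)$ and $\xi=x_1/r$. Since $\zeta_r$ is supported in $|y|\le2\sqrt r$, we have $L_{k_r}\phi(x)=F(x,\xi)+O(r^{1-s})$. The substitution $y=rz$ gives
\[
L_{k_r}w_r(x)=\frac12\int_\Rd\bigl[w(x+rz,\xi+z_1)+w(x-rz,\xi-z_1)-2w(x,\xi)\bigr]\frac{k_r(x,rz)}{|z|^{d+2s}}\D z.
\]
The bracket is bounded by $C\min(1,|z|^2)$. For fixed $z$ it converges, uniformly in $(x,\xi)$, to the same expression with $r=0$. Moreover, $k_r$ is uniformly bounded, and $k_r(x,rz)=a_\theta(\xi)$ for $r\le|z|\le r^{-1/2}$ once $\sqrt r\le\rho$. By dominated convergence,
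\[
L_{k_r}w_r(x)=a_\theta(\xi)\,\mathcal A_\xi w(x,\xi)+o(1)
\]
uniformly in $x$. Hence $L_{k_r}(\phi+w_r)\to\bar F$ and $w_r\to0$ uniformly.
\end{proof}

The key step is that any two tame kernels can be replaced by two nearly equal ones, at almost no cost in $\Phi$.

\begin{lemma}\label{Lblock}
Let $k^+,k^-$ be tame and $0<\eta\le\eps$. There are tame kernels $\hat k^+,\hat k^-$ and a function $\chi:\Rd\to[0,1]$ such that, for both signs,
\[
\bigl|\hat k^\pm(x,y)-\chi(x)k^+(x,y)-(1-\chi(x))k^-(x,y)\bigr|\le\eta,\qquad|\Phi(\hat k^\pm)-\Phi(k^\pm)|\le\eta.
\]
\end{lemma}

\begin{proof}
Let $k^\pm=1$ for $|y|\le\rho$. Put $\theta=\eta/2$, so that $|a_{\pm\theta}-1|\le\eta$. Take a smooth $\sigma:\RR\to[0,1]$ equal to $0$ on $(-\infty,-\theta/4]$ and to $1$ on $[\theta/4,\infty)$. For $\xi\in\RR^N$ put
\[
\chi_N(\xi)=\sigma\Bigl(\frac1N\sum_{l=1}^N\cos\xi_l\Bigr),\qquad K(x,\xi,y)=\chi_N(\xi)k^+(x,y)+(1-\chi_N(\xi))k^-(x,y).
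\]
For $0\le i\le N$ and scales $r_1,\dots,r_i$ to be chosen, define
\begin{align*}
p_i^\pm(x,y)={}&\int K\Bigl(x,\Bigl(\frac{x_1}{r_1},\dots,\frac{x_1}{r_i},\xi_{i+1},\dots,\xi_N\Bigr),y\Bigr)\prod_{l>i}\mathrm d\pi_{\pm\theta}(\xi_l)\\
&+\sum_{l\le i}\Bigl(a_{\pm\theta}\Bigl(\frac{x_1}{r_l}\Bigr)-1\Bigr)\zeta_{r_l}(y).
\end{align*}
We require the supports of the $\zeta_{r_l}$ to be disjoint and contained in $B_\rho$. Then every $p_i^\pm$ is tame, and the sum on the second line is at most $\eta$ in absolute value.

The mean of $\cos\xi$ under $\pi_{\pm\theta}$ is $\pm\theta/2$. By the law of large numbers, the mean of $\chi_N$ tends to $1$ under $\pi_\theta^{\otimes N}$ and to $0$ under $\pi_{-\theta}^{\otimes N}$. So $p_0^\pm\to k^\pm$ uniformly as $N\to\infty$. By Lemma~\ref{Lstab} we can fix $N$ with $|\Phi(p_0^\pm)-\Phi(k^\pm)|\le\eta/2$.

Suppose that $r_1,\dots,r_{i-1}$ have been fixed. Lemma~\ref{Lhom}, with $\xi_i$ as the fast variable, shows that $p_i^\pm\rightsquigarrow p_{i-1}^\pm$ as $r_i\to0$. By Lemma~\ref{Lstab} we can fix one $r_i$ such that
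\[
|\Phi(p_i^\pm)-\Phi(p_{i-1}^\pm)|\le\frac\eta{2N}
\]
for both signs. After $N$ steps, take $\hat k^\pm=p_N^\pm$ and $\chi(x)=\chi_N(x_1/r_1,\dots,x_1/r_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Let $k_0^-=1$ and $k_0^+=1+\eps h(y)$, where $0\le h\le1$ is a nonzero radial function in $C_c^\infty(\{|y|>2\})$. If $u$ vanishes outside $B_1$, then
\[
L_{k_0^+}u=L_{k_0^-}u-c_0u\quad\text{in }B_1,\qquad c_0=\eps\int h(y)|y|^{-d-2s}\D y>0.
\]
Hence $\mu_{k_0^+}=\mu_{k_0^-}+c_0$. By comparison and the strong maximum principle, $c_1=\tau_{k_0^-}(0)-\tau_{k_0^+}(0)>0$.

Choose $\eta_n\in(0,\eps]$ with $\sum_{n\ge1}\eta_n<\frac13\min(c_0,c_1)$. Let $k_n^\pm$ be obtained from $k_{n-1}^\pm$ by Lemma~\ref{Lblock} with $\eta=\eta_n$. Then, for $n\ge1$,
\[
\norm{k_n^+-k_n^-}_\infty\le2\eta_n,\qquad\norm{k_{n+1}^\pm-k_n^\pm}_\infty\le2\eta_n+\eta_{n+1}.
\]
So both sequences converge uniformly to the same kernel $k$. It is uniformly continuous and even in $y$, takes values in $[1-\eps,1+\eps]$, and satisfies $k(x,0)=1$.

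Let $\mu$ lie in the middle third of the interval $(\mu_{k_0^-},\mu_{k_0^+})$. By the choice of $\eta_n$, we have $\mu_{k_n^-}<\mu<\mu_{k_n^+}$ for every $n$. The segment joining $k_n^-$ to $k_n^+$ consists of tame kernels, and $\Phi$ is continuous on it by Lemma~\ref{Lstab}. It therefore contains a kernel $k_n$ with $\mu_{k_n}=\mu$. Since $k_n\to k$ uniformly, Lemma~\ref{Lstab} yields a positive eigenfunction of $L_k$ with eigenvalue $\mu$. This proves (a).

Apply the same argument to the second component of $\Phi$. For every number $t$ in the middle third of $(\tau_{k_0^+}(0),\tau_{k_0^-}(0))$, it gives a solution $\tau\in C(\Rd)$ of $L_k\tau=-1$ in $B_1$ that vanishes outside $B_1$ and has $\tau(0)=t$. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A09} S.~N. Armstrong, \emph{Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations}, J. Differential Equations 246 (2009).

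\bibitem{BI08} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\bibitem{BT09} R.~F. Bass and H. Tang, \emph{The martingale problem for a class of stable-like processes}, Stochastic Process. Appl. 119 (2009).

\bibitem{BNV} H. Berestycki, L. Nirenberg and S.~R.~S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994).

\bibitem{Bi95} I. Birindelli, \emph{Hopf's lemma and anti-maximum principle in general domains}, J. Differential Equations 119 (1995).

\bibitem{B18} A. Biswas, \emph{Principal eigenvalues of a class of nonlinear integro-differential operators}, arXiv:1803.02040.

\bibitem{BK93} M. Bramson and S. Kalikow, \emph{Nonuniqueness in $g$-functions}, Israel J. Math. 84 (1993).

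\bibitem{CS09} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{CL12} H. Chang-Lara, \emph{Regularity for fully non linear equations with non local drift}, arXiv:1210.4242.

\bibitem{DQT} G. D\'avila, A. Quaas and E. Topp, \emph{Existence, nonexistence and multiplicity results for nonlocal Dirichlet problems}, J. Differential Equations 266 (2019).

\bibitem{E89} L.~C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{GK} G. Galise and S. Kitano, \emph{Fully nonlinear logistic equations with sanctuary regions and nonlocal diffusion}, arXiv:2610.09271.

\bibitem{JX} Y. Jiang and L. Xu, \emph{A counterexample to integral Aleksandrov--Bakelman--Pucci estimates for a nonlocal operator}, arXiv:2610.16162.

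\bibitem{Ku98} T. Kulczycki, \emph{Intrinsic ultracontractivity for symmetric stable processes}, Bull. Polish Acad. Sci. Math. 46 (1998).

\bibitem{Kw08} M. Kwa\'snicki, \emph{Spectral gap estimate for stable processes on arbitrary bounded open sets}, Probab. Math. Statist. 28 (2008).

\bibitem{LL17} E. Lindgren and P. Lindqvist, \emph{Perron's method and Wiener's theorem for a nonlocal equation}, Potential Anal. 46 (2017).

\bibitem{M17} C. Mou, \emph{Perron's method for nonlocal fully nonlinear equations}, Anal. PDE 10 (2017).

\bibitem{MS15} C. Mou and A. \'Swi\c{e}ch, \emph{Uniqueness of viscosity solutions for a class of integro-differential equations}, NoDEA 22 (2015).

\bibitem{N97} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997).

\bibitem{QSX} A. Quaas, A. Salort and A. Xia, \emph{Principal eigenvalues of fully nonlinear integro-differential elliptic equations with a drift term}, ESAIM Control Optim. Calc. Var. 26 (2020); arXiv:1605.09787.

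\bibitem{QS08} A. Quaas and B. Sirakov, \emph{Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008).

\bibitem{RS19} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

\bibitem{S06} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006).

\bibitem{W24} N. Wiener, \emph{Certain notions in potential theory}, J. Math. and Phys. 3 (1924).

\end{thebibliography}

\end{document}
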